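\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,array,enumerate,xcolor,hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\New}{\mathsf{new}}
\newcommand{\Open}{\mathsf{open}}
\newcommand{\Closed}{\mathsf{closed}}
\newcommand{\Path}{\mathsf{path}}
\newcommand{\Head}{\mathsf{head}}
\newcommand{\Tail}{\mathsf{tail}}
\newcommand{\Stay}{\mathrm{stay}}
\newcommand{\Stop}{\mathrm{stop}}

\begin{document}

\title{Memoryless Graph Exploration with Five Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

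\begin{abstract}
In the exploration model of B\"ockenhauer, Frei, Unger, and Wehner, an agent with no memory walks on an anonymous graph with no port numbers. The agent can recolor the vertex it occupies and name the color of the next vertex, but an adversary decides which neighbor of that color it reaches. It must visit every vertex and stop where it started. Takahashi, Kanaya, Hiraoka, Eguchi, and Sudo showed that six colors suffice for all graphs and asked whether six are necessary. We prove that they are not: there is a five-color rule that explores every connected graph in a number of moves that is linear in the number of edges. By a lower bound of Hiraoka, Imori, Takahashi, and Sudo, the optimal number of colors is therefore four or five. When the agent may never restore the initial color, we lower the best known bound from seven colors to six. We also show that four colors suffice for an agent with a constant amount of memory.
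\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Exploration without Memory}

The subject of \emph{graph exploration} asks which resources a walker needs in order to visit every vertex of an unknown graph. A walker with little memory of its own can compensate by using information stored at the vertices; two familiar examples are the rotor-router walk \cite{PDDK,YWB} and exploration guided by short vertex labels \cite{CFIKP}. In both of these settings, the edges at each vertex carry \emph{port numbers}, so the walker can choose the edge along which it leaves. B\"ockenhauer, Frei, Unger, and Wehner \cite{BFUW} introduced a model with neither memory nor port numbers, in which the only resource is the ability to color vertices. Let us describe this model, following the conventions of \cite{HITS,TKHES}.

Throughout this article, $G=(V,E)$ is a finite simple connected graph with $n$ vertices and $m$ edges. We write $N(v)$ for the set of neighbors of a vertex $v$. Fix a finite set of colors, one of which is the \dfn{initial color}. An agent is placed on a vertex $s$, and every vertex is given the initial color. At each time step, the agent sees the color of the vertex it occupies and the multiset $M$ of colors of the neighboring vertices. A \dfn{rule} is a function that converts this observation into a color and an instruction. The agent gives the color to the vertex it occupies and then carries out the instruction, which is to stay, to stop, or to go to a neighbor of a specified color. In the last case, an adversary selects one of the neighbors of that color, and we say the agent makes a \dfn{move}. The agent remembers nothing from one time step to the next. In particular, it does not know which vertex it just left.

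We say a rule \dfn{explores} $G$ if, for every starting vertex $s$ and all choices of the adversary, the agent never asks for a color that is missing from $M$, visits every vertex, and eventually stops at $s$. Let $\kappa$ be the smallest number of colors, counting the initial color, for which a single rule explores every graph.

It is not obvious that $\kappa$ is finite. B\"ockenhauer, Frei, Unger, and Wehner \cite{BFUW} proved that $\kappa\leq 8$ by storing distances from $s$ modulo $3$. Takahashi, Kanaya, Hiraoka, Eguchi, and Sudo \cite{TKHES} proved that $\kappa\leq 6$ using a variant of depth-first search that they call \emph{semi-DFS}. They also gave five-color rules for triangle-free graphs and for a class that contains all cacti and all graphs of maximum degree at most $3$. As their main open question, they asked whether six colors are necessary in general. More recently, Hiraoka, Imori, Takahashi, and Sudo \cite{HITS} extended the five-color rule for triangle-free graphs to graphs in which each block is a clique or is triangle-free. They showed that this is exactly the class on which the two conditions behind their extension always hold. They also gave a computer-assisted proof that no rule with three colors explores all graphs of maximum degree at most $3$ with at most one cycle. Thus, it was known that $4\leq\kappa\leq 6$.

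\subsection{Five Colors}

Our main theorem answers the question from \cite{TKHES}.

\begin{theorem}\label{thm:five}
There is a rule with five colors that explores every graph. On a graph with $n$ vertices and $m$ edges, the agent makes fewer than $8m+4n$ moves.
\end{theorem}

Combining this with the lower bound from \cite{HITS} yields the following.

\begin{corollary}\label{cor:kappa}
We have $\kappa\in\{4,5\}$.
\end{corollary}

We have not been able to decide between these two values (see \cref{quest:four}).

\begin{remark}
The rule in \cref{thm:five} only asks which colors appear in $M$; it ignores their multiplicities. The same is true of the other rules in this article.
\end{remark}

Let us explain how a color is saved. We take from semi-DFS the idea of recording the way back to $s$ as an \emph{induced} path, so that backtracking is unambiguous. We also follow \cite{TKHES} in marking the neighbors of the end of this path temporarily and in passing a special color from the end of the path to the next vertex. The six-color rule of \cite{TKHES} needs one color for unvisited vertices, one for finished vertices, one for the path, one for temporary marks, and two for the end of the path. The last two record whether marks are being placed or removed.

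Our search differs from semi-DFS in two ways. First, it has no color for finished vertices. We enter a vertex only if it has an unvisited neighbor, which the agent can check directly. Second, when a vertex joins the path, we immediately visit all of its neighbors. Consequently, the initial color does not appear next to the path, so the agent is free to use it there for another purpose. We use it to signal that marks are being removed. The five-color rules in \cite{HITS,TKHES} that come from semi-DFS send this signal by means of a second vertex with the same color as the end of the path, which is why triangles cause difficulties for them.

\subsection{Nonerasing Rules}

Call a rule \dfn{nonerasing} if it never gives the initial color to a vertex that has some other color. As explained in \cite[Note~1]{TKHES}, the authors of \cite{BFUW} intended to allow only nonerasing rules. Under this restriction, the best previous bound for general graphs was seven colors \cite{TKHES}.

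\begin{theorem}\label{thm:six}
There is a nonerasing rule with six colors that explores every graph. On a graph with $n$ vertices and $m$ edges, the agent makes fewer than $8m+4n$ moves.
\end{theorem}

\subsection{Finite Memory}

The authors of \cite{TKHES} also proposed studying whether a constant amount of memory reduces the number of colors. A \dfn{finite-state agent} has a finite set of internal states, including a fixed initial state, that does not depend on $G$. Its rule receives the current state as an additional input and produces the next state as an additional output.

\begin{theorem}\label{thm:four}
There is a finite-state agent that explores every graph using four colors. On a graph with $n$ vertices, it makes $O(n^2)$ moves.
\end{theorem}

The lower bound from \cite{HITS} concerns agents with no memory, so we do not claim that \cref{thm:four} is optimal. However, this theorem does show that a proof that $\kappa=5$ could not extend to finite-state agents.

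\subsection{Outline}
In \cref{sec:search}, we describe the search that underlies all three theorems, without any reference to colors. We prove \cref{thm:five} in \cref{sec:five}, and we modify that argument in \cref{sec:six} to obtain \cref{thm:six}. \Cref{sec:four} contains the proof of \cref{thm:four}. We end in \cref{sec:conclusion} with some open problems.

\section{Live Vertices and Successors}\label{sec:search}

Fix a starting vertex $s$. Our search maintains a pair $(Q,K)$, where $Q=(q_0,\ldots,q_k)$ is a path with $q_0=s$ and $K$ is a set of vertices. One should think of $K$ as the set of vertices that have been visited. A vertex is \dfn{live} if it belongs to $K$ and has a neighbor outside of $K$. A \dfn{successor} is a live neighbor of $q_k$ that is not adjacent to any of $q_0,\ldots,q_{k-1}$.

The search begins with $Q=(s)$ and $K=\{s\}\cup N(s)$. It then repeats the following step.
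\begin{itemize}
\item If there is a successor, choose any successor $u$, append $u$ to $Q$, and replace $K$ with $K\cup N(u)$. We say that we \dfn{push} $u$.
\item If there is no successor and $k\geq 1$, remove $q_k$ from $Q$. We say that we \dfn{pop} $q_k$.
\item If there is no successor and $k=0$, halt.
\end{itemize}
A pair $(Q,K)$ is \dfn{reachable} if it occurs for some choices of successors.

\begin{lemma}\label{lem:invariants}
Every reachable pair $(Q,K)$ has the following properties.
\begin{enumerate}[(a)]
\item The path $Q$ is induced.
\item The set $K$ contains all vertices of $Q$ and all of their neighbors.
\item Every live vertex has a neighbor on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The initial pair has these properties because $s$ is not live and every other element of $K$ is adjacent to $s$. Assume $(Q,K)$ has them.

Suppose we push $u$. By (b), no vertex of $Q$ is live, so $u$ is not on $Q$. The only neighbor of $u$ on $Q$ is $q_k$, so (a) is preserved. Property (b) is preserved because $u\in K$ and we add $N(u)$ to $K$. A vertex that is live after the push either was live before the push or has just been added to $K$. It has a neighbor on $Q$ in the first case, and it is adjacent to $u$ in the second. Hence, (c) is preserved.

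Now suppose we pop $q_k$. Clearly, (a) and (b) are preserved, and the set of live vertices does not change. If $q_k$ were the only neighbor on $Q$ of some live vertex, then that vertex would be a successor. Since there is no successor, (c) is preserved.
\end{proof}

\begin{lemma}\label{lem:halts}
The vertex $s$ is never pushed, and every other vertex is pushed at most once. The search halts after at most $2(n-1)$ pushes and pops. When it halts, we have $Q=(s)$ and $K=V$.
\end{lemma}

\begin{proof}
The set $K$ never shrinks. It contains $N(s)$ from the beginning, and it contains $N(u)$ once $u$ has been pushed. Thus, $s$ is never live, and $u$ is never live after it is pushed. Each pop removes a vertex that was pushed earlier, so there are at most $n-1$ pushes and at most $n-1$ pops.

When the search halts, $Q=(s)$ and there is no successor. By \cref{lem:invariants}(c), any live vertex would be adjacent to $s$ and would therefore be a successor. Hence, there are no live vertices, so no edge leaves $K$. As $G$ is connected, $K=V$.
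\end{proof}

\begin{example}\label{exam:search}
Let $G$ have vertices $s,a,b,c,d$ and edges $\{s,a\},\{s,b\},\{a,b\},\{a,c\},\{b,d\}$. Initially, $K=\{s,a,b\}$, and both $a$ and $b$ are successors. Suppose we push $a$, so that $c$ joins $K$. Now $c$ is not live. The vertex $b$ is live, but it is not a successor because it is adjacent to $s$. Therefore, we pop $a$. This makes $b$ a successor again, so we push $b$, which adds $d$ to $K$. Finally, we pop $b$ and halt.
\end{example}

\section{Five Colors}\label{sec:five}

Our goal in this section is to prove \cref{thm:five}. The five colors are $\New$, $\Open$, $\Closed$, $\Path$, and $\Head$, and the initial color is $\New$. The rule is given in \cref{tab:five}. Among the lines that match the color of the current vertex, the agent uses the first one whose condition holds. An entry in the last column that is a color instructs the agent to go to a neighbor of that color.

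\begin{table}[ht]
\centering
\begin{tabular}{c|l|l|l|l}
Line & Current color & Condition & Recolor with & Instruction \\ \hline
N1 & $\New$ & $\Head\in M$ & $\Open$ & $\Head$ \\
N2 & & $\Closed\in M$ & $\Head$ & $\Stay$ \\
N3 & & $\Path\in M$ & $\Open$ & $\Path$ \\
N4 & & otherwise & $\Path$ & $\Stay$ \\ \hline
P1 & $\Path$ & $\Head\in M$ & $\New$ & $\Head$ \\
P2 & & $\New\in M$ & $\Path$ & $\New$ \\
P3 & & otherwise & $\Head$ & $\Stay$ \\ \hline
O1 & $\Open$ & $\New\in M$ and $\Path\notin M$ & $\Head$ & $\Head$ \\
O2 & & otherwise & $\Closed$ & $\Head$ \\ \hline
C1 & $\Closed$ & always & $\Open$ & $\Head$ \\ \hline
H1 & $\Head$ & $\Head\in M$ & $\Path$ & $\Head$ \\
H2 & & $\New\in M$ and $\Path\in M$ & $\Head$ & $\New$ \\
H3 & & $\New\in M$ and $\Closed\in M$ & $\Head$ & $\Closed$ \\
H4 & & $\New\in M$ & $\Closed$ & $\New$ \\
H5 & & $\Open\in M$ & $\Head$ & $\Open$ \\
H6 & & $\Path\in M$ & $\Head$ & $\Path$ \\
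H7 & & otherwise & $\Head$ & $\Stop$
\end{tabular}
\medskip
\caption{A five-color rule that explores every graph.}\label{tab:five}
\end{table}

A \dfn{configuration} consists of a coloring of $G$ and a position for the agent. Let $(Q,K)$ be a reachable pair, with $Q=(q_0,\ldots,q_k)$. We say a configuration \dfn{represents} $(Q,K)$ if
\begin{enumerate}[(i)]
\item the agent is on $q_k$, which is colored $\Head$;
\item the vertices $q_0,\ldots,q_{k-1}$ are colored $\Path$;
\item the vertices outside of $K$ are colored $\New$;
\item each remaining vertex is colored $\Open$ or $\Closed$;
\item every live vertex that is colored $\Closed$ has at least two neighbors on $Q$.
\end{enumerate}
In such a configuration, a vertex of $K$ is live if and only if it has a neighbor colored $\New$. Moreover, it follows from \cref{lem:invariants} that $q_k$ has no neighbor colored $\New$ or $\Head$. If $k\geq 1$, then $q_{k-1}$ is the only neighbor of $q_k$ colored $\Path$; if $k=0$, then there is no such neighbor.

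Note that liveness is defined in terms of $K$, not in terms of colors. This distinction matters because the agent will briefly give the color $\New$ to a vertex of $Q$. The next three lemmas hold for all choices of the adversary. The reader may wish to follow \cref{exam:five} while reading their proofs.

\begin{lemma}\label{lem:start}
Starting from the initial configuration, the agent reaches a configuration that represents the initial pair of the search.
\end{lemma}

\begin{proof}
The agent first applies N4, which colors $s$ with $\Path$. As long as $s$ has a neighbor colored $\New$, line P2 sends the agent to such a neighbor $w$. No vertex is colored $\Head$ or $\Closed$, and $s$ is the only vertex colored $\Path$. Hence, N3 colors $w$ with $\Open$ and returns the agent to $s$. Once all neighbors of $s$ are colored $\Open$, line P3 colors $s$ with $\Head$. Conditions (i)--(iv) now hold, and (v) is vacuous.
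\end{proof}

\begin{lemma}\label{lem:inspect}
Suppose the configuration represents $(Q,K)$ and that $q_k$ has a neighbor colored $\Open$. Then the agent moves to some such neighbor $u$. If $u$ is not a successor, then the agent colors $u$ with $\Closed$ and returns to $q_k$, and the configuration still represents $(Q,K)$. If $u$ is a successor, then the agent reaches a configuration that represents the pair obtained by pushing $u$.
\end{lemma}

\begin{proof}
Since $q_k$ has no neighbor colored $\Head$ or $\New$, the agent applies H5 and arrives at a vertex $u$ colored $\Open$. At $u$, we have $\New\in M$ if and only if $u$ is live, and we have $\Path\in M$ if and only if $u$ is adjacent to one of $q_0,\ldots,q_{k-1}$. Thus, the condition in O1 holds if and only if $u$ is a successor. Both O1 and O2 send the agent back to $q_k$, which is the only neighbor of $u$ colored $\Head$.

Suppose $u$ is not a successor, so O2 colors it with $\Closed$. Conditions (i)--(iv) still hold. If $u$ is live, then it must be adjacent to one of $q_0,\ldots,q_{k-1}$ as well as to $q_k$. Hence, (v) also holds.

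Now suppose $u$ is a successor, so O1 colors it with $\Head$. Back at $q_k$, the agent applies H1, which colors $q_k$ with $\Path$ and sends the agent to $u$. At this point, $u$ is the only vertex colored $\Head$, and it has a neighbor colored $\Path$. As long as $u$ has a neighbor colored $\New$, line H2 sends the agent to such a neighbor, and N1 colors that neighbor with $\Open$ and returns the agent to $u$. When this ends, the vertices that have lost the color $\New$ are precisely those in $N(u)\setminus K$. Therefore, (i)--(iv) hold for the pair obtained by pushing $u$. The set of vertices colored $\Closed$ has not changed, none of them has become live, and $Q$ has only grown. Hence, (v) holds as well.
\end{proof}

\begin{lemma}\label{lem:retreat}
Suppose the configuration represents $(Q,K)$ and that $q_k$ has no neighbor colored $\Open$. Then there is no successor. If $k=0$, then the agent stops at $s$. If $k\geq 1$, then the agent reaches a configuration that represents the pair obtained by popping $q_k$.
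\end{lemma}

\begin{proof}
A successor is a live vertex, so it lies in $K$ but not on $Q$. Since it is adjacent to $q_k$, it would have to be colored $\Closed$. By (v), it would then have two neighbors on $Q$, which is impossible. Thus, there is no successor. If $k=0$, then the agent applies H7 and stops.

Assume $k\geq 1$. The agent applies H6 and moves to $q_{k-1}$. There, P1 colors $q_{k-1}$ with $\New$ and returns the agent to $q_k$, which is the only vertex colored $\Head$. Now $q_k$ has no neighbor colored $\Head$ or $\Path$, and $q_{k-1}$ is its only neighbor colored $\New$. As long as $q_k$ has a neighbor colored $\Closed$, line H3 sends the agent to such a neighbor, and C1 colors that neighbor with $\Open$ and returns the agent to $q_k$. When no such neighbor remains, H4 colors $q_k$ with $\Closed$ and sends the agent to $q_{k-1}$. No vertex is colored $\Head$, and $q_{k-1}$ has a neighbor colored $\Closed$, so N2 colors $q_{k-1}$ with $\Head$.

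Conditions (i)--(iv) now hold for the pair obtained by popping $q_k$. To verify (v), let $w$ be a live vertex that is now colored $\Closed$. We have $w\neq q_k$ because $q_k$ is not live, so $w$ was already colored $\Closed$ in the original configuration. Therefore, $w$ has at least two neighbors among $q_0,\ldots,q_k$. However, $w$ is not adjacent to $q_k$, since otherwise it would have been recolored with $\Open$. It follows that $w$ has at least two neighbors among $q_0,\ldots,q_{k-1}$, as required.
\end{proof}

\begin{example}\label{exam:five}
Let $G$ be the graph from \cref{exam:search}, and suppose the adversary sends the agent to $a$ the first time it applies H5. The following colorings occur, in order.
\[
\begin{array}{l|ccccc}
 & s & a & b & c & d \\ \hline
\text{after \cref{lem:start}} & \Head & \Open & \Open & \New & \New \\
\text{after pushing }a & \Path & \Head & \Open & \Open & \New \\
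\text{after applying O2 at }b\text{ and }c & \Path & \Head & \Closed & \Closed & \New \\
\text{after applying P1 at }s & \New & \Head & \Closed & \Closed & \New \\
\text{after applying C1 at }b\text{ and }c & \New & \Head & \Open & \Open & \New \\
\text{after popping }a & \Head & \Closed & \Open & \Open & \New
\end{array}
\]
Observe that $b$ has regained the color $\Open$ by the time the agent is back at $s$. The agent will therefore examine $b$ again, push it, and find $d$. Although $b$ is adjacent to both $s$ and $a$, the adversary never has a choice when the agent leaves $b$.
\end{example}

Let us now assemble these lemmas. We call each event described in \cref{lem:inspect} an \dfn{inspection}. An inspection that does not result in a push decreases the number of vertices colored $\Open$, so at most $n$ such inspections can occur in a row. Consequently, \cref{lem:start,lem:inspect,lem:retreat} show that the agent carries out the search from \cref{sec:search}, for some choices of successors, without ever asking for a missing color. By \cref{lem:halts}, it stops at $s$ in a configuration that represents $((s),V)$. No vertex is colored $\New$ in this configuration, so every vertex has been visited.

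It remains to count moves. Let $j$ be the number of pushes, which is also the number of pops, and let $r$ be the number of applications of C1. When a vertex $v$ is popped, C1 is applied at most $\deg(v)-1$ times. Since each vertex is popped at most once, we have
\begin{equation}\label{eq:jr}
j+r\leq\sum_{v\in V}\deg(v)=2m.
\end{equation}
A vertex acquires the color $\Open$ only on its first visit or through C1, and each inspection takes this color away from a vertex. Hence, there are at most $n-1+r$ inspections. The first visit to each vertex other than $s$ costs two moves, as does each inspection and each application of C1. Each push costs one further move, and each pop costs three. By \eqref{eq:jr}, the total number of moves is at most
\begin{equation}\label{eq:moves}
2(n-1)+2(n-1+r)+2r+4j=4(n-1)+4(j+r)<4n+8m.
\end{equation}
This proves \cref{thm:five}.

\section{Nonerasing Rules}\label{sec:six}

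The only line of \cref{tab:five} that erases is P1, whose purpose is to tell $q_k$ that it is being popped. To prove \cref{thm:six}, we instead record this fact with a sixth color $\Tail$. The resulting rule, which is clearly nonerasing, appears in \cref{tab:six}.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
Current color & Condition & Recolor with & Instruction \\ \hline
$\New$ & $\Head\in M$ & $\Open$ & $\Head$ \\
 & otherwise & $\Head$ & $\Stay$ \\ \hline
$\Path$ & always & $\Head$ & $\Stay$ \\ \hline
$\Open$ & $\New\in M$ and $\Path\notin M$ & $\Head$ & $\Head$ \\
 & otherwise & $\Closed$ & $\Head$ \\ \hline
$\Closed$ & always & $\Open$ & $\Tail$ \\ \hline
$\Head$ & $\Head\in M$ & $\Path$ & $\Head$ \\
 & $\New\in M$ & $\Head$ & $\New$ \\
 & $\Open\in M$ & $\Head$ & $\Open$ \\
 & otherwise & $\Tail$ & $\Stay$ \\ \hline
$\Tail$ & $\Closed\in M$ & $\Tail$ & $\Closed$ \\
 & $\Path\in M$ & $\Closed$ & $\Path$ \\
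 & otherwise & $\Tail$ & $\Stop$
\end{tabular}
\medskip
\caption{A nonerasing six-color rule that explores every graph.}\label{tab:six}
\end{table}

We keep the same definition of a configuration representing a pair $(Q,K)$, and we check that the three lemmas from \cref{sec:five} remain true for the new rule.

At the start, the agent colors $s$ with $\Head$. It then visits each neighbor of $s$, colors that neighbor with $\Open$, and returns to $s$. Thus, \cref{lem:start} holds. On every observation that arises in the proof of \cref{lem:inspect}, the new rule gives the same output as the old one. Thus, \cref{lem:inspect} holds as well.

Now consider the situation of \cref{lem:retreat}. As before, there is no successor. The agent colors $q_k$ with $\Tail$. Because no other vertex has this color, the agent visits the neighbors of $q_k$ colored $\Closed$ one at a time, colors each with $\Open$, and returns to $q_k$ after each visit. If $k=0$, it then stops at $s$. If $k\geq 1$, it colors $q_k$ with $\Closed$, moves to $q_{k-1}$, and colors $q_{k-1}$ with $\Head$. This is the same configuration as the one reached in the proof of \cref{lem:retreat}, so that lemma also holds.

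It follows as in \cref{sec:five} that the rule explores $G$. Let $r$ again denote the number of times a vertex is recolored from $\Closed$ to $\Open$. This number now includes at most $\deg(s)$ recolorings at the very end, but \eqref{eq:jr} is still valid because $s$ is never popped. Each pop now costs one further move instead of three, so \eqref{eq:moves} is still an upper bound. This completes the proof of \cref{thm:six}.

\section{Finite Memory}\label{sec:four}

We now prove \cref{thm:four}. The idea is to dispense with the color $\Path$ by giving the color $\New$ to all of $q_0,\ldots,q_{k-1}$. By \cref{lem:invariants}(b), the agent can still follow the path. The price is that a neighbor of $q_k$ can no longer tell whether it is adjacent to an earlier vertex of $Q$. To recover this information, the agent walks to $s$ and back, marking the neighbors of the earlier vertices along the way.

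We describe the agent by a program with a fixed number of instructions and no variables. The program branches only on the colors that the agent currently sees, so the position in the program serves as the internal state.

The colors are $\New$, $\Open$, $\Closed$, and $\Head$. Let $(Q,K)$ be a reachable pair, with $Q=(q_0,\ldots,q_k)$. We say a configuration \dfn{hides} $(Q,K)$ if
\begin{itemize}
\item the agent is on $q_k$, which is colored $\Head$;
\item the vertices $q_0,\ldots,q_{k-1}$ and the vertices outside of $K$ are colored $\New$;
\item each remaining vertex is colored $\Open$ or $\Closed$.
\end{itemize}
We will repeatedly use the following consequence of \cref{lem:invariants}: as long as no vertex of $K$ outside of $Q$ is colored $\New$, the only neighbors of $q_i$ that can be colored $\New$ are $q_{i-1}$ and $q_{i+1}$. In particular, when the configuration hides $(Q,K)$, the vertex $q_k$ has a neighbor colored $\New$ if and only if $k\geq 1$.

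Suppose the agent is on a vertex $y$ colored $\Head$, and let $\alpha$ and $\beta$ be distinct colors other than $\Head$. To \dfn{convert $\alpha$ to $\beta$ at $y$}, the agent repeats the following for as long as it sees a neighbor colored $\alpha$: it moves to such a neighbor, colors that neighbor with $\beta$, and moves to a neighbor colored $\Head$. Call this conversion \dfn{safe} if no neighbor of $y$ colored $\alpha$ has a neighbor colored $\Head$ other than $y$. During a safe conversion, the agent returns to $y$ every time. Hence, it finishes on $y$, having recolored exactly those neighbors of $y$ that were colored $\alpha$.

\begin{lemma}\label{lem:walk}
Suppose the configuration hides $(Q,K)$, where $k\geq 1$. In $O(n)$ moves, a finite-state agent can color with $\Closed$ all vertices colored $\Open$ that are adjacent to one of $q_0,\ldots,q_{k-1}$ and then return to $q_k$, leaving every other vertex with the color it had at the start.
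\end{lemma}

\begin{proof}
Let $x=q_k$ and $p=q_{k-1}$. The agent moves to $p$, which is the only neighbor of $x$ colored $\New$, and colors $p$ with $\Head$. It now sees a neighbor colored $\New$ if and only if $k\geq 2$, so it can distinguish between the following two cases.

Suppose first that $k=1$. The agent moves to $x$, colors $x$ with $\New$, and moves back to $p$; each of these two moves goes to the unique neighbor colored $\Head$. It then converts $\Open$ to $\Closed$ at $p$, which is safe because no other vertex is colored $\Head$. Finally, it colors $p$ with $\New$, moves to the unique neighbor colored $\New$, which is $x$, and colors $x$ with $\Head$.

Now suppose $k\geq 2$. The agent performs four tasks.

First, it converts $\Open$ to $\Closed$ at $p$. This conversion might not be safe, since the adversary can send the agent to $x$ instead of $p$. However, the agent can tell these two vertices apart: $p$ has the neighbor $q_{k-2}$ colored $\New$, while $x$ has no neighbor colored $\New$. Whenever the agent finds itself on $x$, it moves to the unique neighbor colored $\Head$, which is $p$, and resumes the conversion.

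Second, the agent moves to $x$, colors $x$ with $\Open$, and returns to $p$. Once again, each move goes to the unique neighbor colored $\Head$. Now $x$ is the only neighbor of $p$ colored $\Open$.

Third, as long as the agent sees a neighbor colored $\New$, it moves to that neighbor, colors it with $\Head$, and converts $\Open$ to $\Closed$ there. We claim that it treats $q_{k-2},q_{k-3},\ldots,q_0$ in this order and that all of these conversions are safe. Fix $0\leq i\leq k-2$, and assume inductively that
\begin{itemize}
\item the agent is on $q_{i+1}$;
\item the vertices colored $\Head$ are $q_{i+1},\ldots,q_{k-1}$;
\item the only vertex colored $\Open$ that is adjacent to one of $q_{i+1},\ldots,q_{k-1}$ is $x$.
\end{itemize}
These statements hold for $i=k-2$. The only neighbor of $q_{i+1}$ colored $\New$ is $q_i$, so the agent moves there. Since $Q$ is induced, $q_i$ is not adjacent to $x$. Therefore, no neighbor of $q_i$ colored $\Open$ is adjacent to any of $q_{i+1},\ldots,q_{k-1}$, so the conversion at $q_i$ is safe. It does not affect $x$, and it leaves $q_i$ with no neighbor colored $\Open$. This proves the claim. The third task ends at $q_0$, which has no neighbor colored $\New$.

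Fourth, as long as the agent sees a neighbor colored $\Head$, it colors the current vertex with $\New$ and moves to that neighbor. Since $Q$ is induced, this takes it through $q_0,q_1,\ldots,q_{k-1}$ in order. At $q_{k-1}=p$, it sees no neighbor colored $\Head$. It colors $p$ with $\New$, moves to the unique neighbor colored $\Open$, which is $x$, and colors $x$ with $\Head$.

In both cases, the final coloring is the one described in the lemma. Each vertex is recolored from $\Open$ to $\Closed$ at most once, at a cost of at most three moves, and there are $O(k)$ other moves.
\end{proof}

We can now give the full program. The agent begins by coloring $s$ with $\Head$ and converting $\New$ to $\Open$ at $s$. This conversion is safe, and the resulting configuration hides the initial pair of the search.

Suppose the configuration hides a reachable pair $(Q,K)$. The agent converts $\Closed$ to $\Open$ at $q_k$, which is safe because no other vertex is colored $\Head$. If it sees a neighbor colored $\New$, so that $k\geq 1$, then it runs the procedure from \cref{lem:walk}. The configuration still hides $(Q,K)$. Furthermore, the neighbors of $q_k$ colored $\Open$ are now precisely the neighbors of $q_k$ that are not on $Q$ and are not adjacent to any of $q_0,\ldots,q_{k-1}$. It follows that every successor is colored $\Open$. It also follows that a neighbor of $q_k$ colored $\Open$ is a successor if and only if it has a neighbor colored $\New$.

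As long as $q_k$ has a neighbor colored $\Open$, the agent moves to such a neighbor $u$. If $u$ has no neighbor colored $\New$, then the agent colors $u$ with $\Closed$, returns to $q_k$, and continues. This process ends in one of two ways.

Suppose first that the agent finds a successor $u$. It colors $u$ with $\Head$ and converts $\New$ to $\Open$ at $u$. The neighbors of $u$ colored $\New$ are the elements of $N(u)\setminus K$. By \cref{lem:invariants}(b), none of them is adjacent to $q_k$, so this conversion is safe. The agent then moves to $q_k$, colors $q_k$ with $\New$, and returns to $u$; each move goes to the unique neighbor colored $\Head$. The configuration now hides the pair obtained by pushing $u$.

Suppose instead that the agent runs out of neighbors colored $\Open$. Then there is no successor. If the agent sees a neighbor colored $\New$, then that neighbor is $q_{k-1}$. The agent colors $q_k$ with $\Closed$, moves to $q_{k-1}$, and colors $q_{k-1}$ with $\Head$. The configuration now hides the pair obtained by popping $q_k$. If the agent sees no neighbor colored $\New$, then $k=0$, and the agent stops.

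Thus, the agent carries out each step of the search in $O(n)$ moves. By \cref{lem:halts}, it stops at $s$ after $O(n^2)$ moves, in a configuration that hides $((s),V)$. No vertex is colored $\New$ in this configuration, so every vertex has been visited. This proves \cref{thm:four}.

\section{Other Directions}\label{sec:conclusion}

We close with some problems that remain open.

\subsection{Four Colors}
In view of \cref{cor:kappa}, the value of $\kappa$ now depends on a single question.

\begin{question}\label{quest:four}
Is there a rule with four colors that allows an agent with no memory to explore every graph?
\end{question}

One might hope to remove the memory from \cref{thm:four} by encoding it in the colors along $Q$. We do not see how to do this. One difficulty is that a live vertex colored $\Open$ must be recolored with $\Closed$ when it is entered from an earlier vertex of $Q$, but it must be pushed when it is entered from $q_k$. The agent can make the same observation in both situations. We do not know the answer to \cref{quest:four} even for triangle-free graphs.

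\subsection{Nonerasing Rules}
By \cref{thm:six} and the lower bound from \cite{HITS}, the smallest number of colors in a nonerasing rule that explores every graph is $4$, $5$, or $6$. It would be interesting to know whether erasing is ever an advantage for the class of all graphs.

\subsection{Trading Colors for Memory}
We have made no attempt to minimize the number of states in \cref{thm:four}.

\begin{question}
Do four colors suffice for an agent with a single bit of memory? Do three colors suffice for some finite-state agent?
\end{question}

\end{document}
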